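\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CR}{\mathcal{C}_R}

\title{On the Miller--Tsai theorems for axisymmetric, swirl-free Euler flows in four and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the three main theorems of Miller and Tsai on axisymmetric, swirl-free Euler flows in $\R^d$: global regularity for $d=4$, blowup criteria for $d\geq 5$, and conditional blowup for $d\geq 4$. The first two follow from the fact that a small ball far from the axis holds only a small fraction of the mass of an axisymmetric function. This replaces the analysis of the cylindrical Biot--Savart kernel. The third follows by testing the Euler equation against a truncated linear strain field.
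\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The velocity $u$ and pressure $p$ of an ideal incompressible fluid filling $\R^d$ obey the Euler equation
\begin{equation} \label{Euler}
    \partial_t u+(u\cdot\nabla)u+\nabla p=0, \qquad \nabla\cdot u=0.
\end{equation}
A smooth solution can be continued for as long as its vorticity stays bounded \cite{BKM,KatoPonce}, so regularity is a question about vortex stretching. Stretching is easiest to describe for axisymmetric, swirl-free flows,
\begin{equation} \label{Ansatz}
    u=u_r(r,z,t)e_r+u_z(r,z,t)e_z,
\end{equation}
where $z=x_d$ and $r$ is the distance to the $z$-axis. With $k=d-2$, the scalar vorticity $\omega=\partial_ru_z-\partial_zu_r$ of such a flow satisfies
\begin{equation} \label{VortEq}
    (\partial_t+u\cdot\nabla)\omega=k\frac{u_r}{r}\omega,
    \qquad\text{or equivalently}\qquad
    (\partial_t+u\cdot\nabla)\frac{\omega}{r^k}=0.
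\end{equation}
When $d=3$, this leads to global regularity for smooth data \cite{UY,SaintRaymond,SY,Danchin}.

Miller and Tsai \cite{MT} studied the case $d\geq 4$. In this paper we give simpler proofs of all three of their main results, which are Theorems 1.2, 1.4 and 1.6 of \cite{MT}. The only result on the Euler equation that we quote without proof is the classical local theory, Theorem \ref{LocalThm}. In the statements below, a \emph{solution} is a maximal solution of \eqref{Euler} of the form \eqref{Ansatz} in the class
\begin{equation} \label{Class}
    u\in C\big([0,T_{max});H^s_{df}(\R^d)\big)\cap C^1\big([0,T_{max});H^{s-1}_{df}(\R^d)\big),
    \qquad s>2+\frac d2,
\end{equation}
and $\CR$ is the cylinder $\{r<R\}$.

\begin{theorem} \label{FourThm}
Let $u^0\in H^s_{df}(\R^4)$, $s>4$, be an axisymmetric, swirl-free field with $\frac{\omega^0}{r^2}\in L^1\cap L^\infty$. Then the solution with data $u^0$ is global, and for every $R>0$ and $t\geq 0$,
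\begin{equation} \label{FourBound}
    \|\omega(\cdot,t)\|_{L^\infty}\leq
    \max\left(\|\omega^0\|_{L^\infty(\CR^c)},\,
    R^2\left\|\frac{\omega^0}{r^2}\right\|_{L^\infty(\CR)}\right)e^{2\mu t},
\end{equation}
where, with an absolute constant $C$,
\[
    \mu=\frac CR\left\|\frac{\omega^0}{r^2}\right\|_{L^\infty}^{\frac12}
    \left(\|\omega^0\|_{L^1(\CR^c)}
    +R^2\left\|\frac{\omega^0}{r^2}\right\|_{L^1(\CR)}\right)^{\frac12}.
\]
\end{theorem}

\begin{remark}
Choi, Jeong and Lim \cite{CJL} independently obtained global regularity for $d=4$, under an additional moment condition. Lim and Jeong \cite{LimJeong} reached $d\leq 6$ for compactly supported vorticity with $\frac{\omega^0}{r^k}$ bounded. The boundedness assumption has since been weakened by Miller \cite{Miller} for $d=4$, and by Shao, Wei and Zhang \cite{SWZ} for $d\leq 6$; for the latter work we rely on the account in \cite{Miller}.

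Theorem \ref{FourThm} does not assume $\omega^0\in L^1$, so $\mu=+\infty$ is allowed. The differential inequality used in \cite{MT} needs $\mu<+\infty$. Our proof, like that of \cite{Miller}, gives global existence in either case.
\end{remark}

\begin{theorem} \label{FiveThm}
Let $d\geq 5$, and let $u$ be a solution with $\frac{\omega^0}{r^k}\in L^1\cap L^\infty$ and $T_{max}<+\infty$. There is a constant $M_d>0$, determined by $d$, such that for $0\leq t<T_{max}$,
\begin{equation} \label{Rate}
    \|\omega(\cdot,t)\|_{L^1}\geq M_d
    \left\|\frac{\omega^0}{r^k}\right\|_{L^\infty}^{-\frac{d-2}{d-4}}
    \left\|\frac{\omega^0}{r^k}\right\|_{L^1}^{-\frac{2}{d-4}}
    (T_{max}-t)^{-2\frac{d-2}{d-4}}.
\end{equation}
In addition, the outward velocity $u_r^+=\max(u_r,0)$ satisfies
\begin{equation} \label{Escape}
    \int_0^{T_{max}}\|u_r^+(\cdot,t)\|_{L^\infty}\diff t=+\infty.
\end{equation}
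\end{theorem}

\begin{remark}
The work in these two theorems lies in bounding the velocity by the vorticity. We will use
\begin{align}
    \|u\|_{L^\infty}&\leq C\left\|\frac{\omega}{r^k}\right\|_{L^\infty}^{\frac12}\|\omega\|_{L^1}^{\frac12},
    \label{VeloBound}\\
    \left\|\frac{u_r}{r}\right\|_{L^\infty}&\leq C\left\|\frac{\omega}{r^k}\right\|_{L^\infty}^{\frac12}
    \left\|\frac{\omega}{r^2}\right\|_{L^1}^{\frac12}.
    \label{StretchBound}
\end{align}
Estimates of the first type go back to Feng and \v{S}ver\'ak \cite{FS} for $d=3$, and were extended to higher dimensions, for the component $u_r$, in \cite{CJL,MT}. When $d=4$, the second follows from the Lorentz space estimate of Miller \cite{Miller}, which is the earlier work closest to our proof of Theorem \ref{FourThm}.

The proofs in \cite{CJL,MT,Miller} all write the Biot--Savart law in cylindrical coordinates, estimate an angular integral, and rescale to the point $(r,z)=(1,0)$. They then treat separately two regions of the half-plane \cite{CJL}, three regions with subcases \cite{MT}, or three ranges of level sets of the kernel \cite{Miller}. We need none of these steps. Both inequalities come, in every dimension, from bounding the mass of $|\omega|$ in a ball and integrating over the radius of the ball.
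\end{remark}

The third theorem concerns colliding vortex tubes, for which $\omega$ is odd in $z$.

\begin{definition}
The vertical energy and the initial total energy in the upper half-space are
\[
    K_z(t)=\int_0^\infty\!\!\int_0^\infty u_z(r,z,t)^2\,r^{d-2}\diff r\diff z,
    \qquad
    K_0=\int_0^\infty\!\!\int_0^\infty |u^0(r,z)|^2\,r^{d-2}\diff r\diff z.
\]
\end{definition}

\begin{theorem} \label{BlowupThm}
Let $d\geq 4$, and let $u$ be a solution whose initial vorticity $\omega^0\not\equiv 0$ is odd in $z$ and nonnegative for $z>0$. Assume that for some $\epsilon>0$ we have $K_z(t)\geq\frac{1+\epsilon}{d}K_0$ throughout $[0,T_{max})$. Then
\begin{equation} \label{Lifespan}
    T_{max}\leq\frac{1}{\epsilon K_0}\int_0^\infty\!\!\int_0^\infty r^{d-1}z\,\omega^0(r,z)\diff r\diff z.
\end{equation}
\end{theorem}

\begin{remark}
The bound \eqref{Lifespan} gives finite-time blowup when the moment on its right side is finite. That condition is tacit in \cite{MT}; if the moment is infinite, neither their argument nor ours gives any information.

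Miller and Tsai differentiate this moment using the vorticity equation, and reach the energy through a chain of integrations by parts against growing weights, in which the boundary terms at infinity are dropped. We instead view the moment as the pairing of $u$ with a truncation of the strain field $re_r-(d-1)ze_z$. Its derivative is then read off from \eqref{Euler}, and no decay beyond finite energy is needed to remove the truncation.
\end{remark}

Sections \ref{NotationSection} and \ref{EulerSection} fix notation and recall the basic properties of solutions. Section \ref{VelocitySection} proves \eqref{VeloBound} and \eqref{StretchBound}, and Section \ref{RegularitySection} deduces Theorems \ref{FourThm} and \ref{FiveThm}. Section \ref{TubesSection}, which is independent of Sections \ref{VelocitySection} and \ref{RegularitySection}, proves Theorem \ref{BlowupThm}.

\begin{remark}
Several ingredients are borrowed. Splitting a potential at a well-chosen radius is Hedberg's method \cite{Hedberg}, and the gain from rotational symmetry is familiar from the theory of symmetric Sobolev functions \cite{Lions}. The cancellation in $u_r$ under reflection, and the plan of bounding $\frac{u_r}{r}$ by conserved norms, come from \cite{SY,Danchin} for $d=3$ and \cite{Miller} for $d=4$. The passage from \eqref{VeloBound} to Theorem \ref{FiveThm} condenses the trajectory argument of \cite{MT}; see also \cite{SaintRaymond,CJL}. The moment in \eqref{Lifespan}, the formula for its derivative and the use of its sign are due to \cite{MT}. Compactly supported multipliers were applied to related moments in three dimensions by Cao, Fan and Qin \cite{CFQ}. Our contribution is the shorter route to the estimates and to that formula.
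\end{remark}

\section{Notation and conventions} \label{NotationSection}

We take $d\geq 3$ and $k=d-2$. For $x\in\R^d$ we put
\[
    x'=(x_1,\dots,x_{d-1},0),\qquad r=|x'|,\qquad z=x_d,\qquad
    e_r(x)=\frac{x'}{|x'|},\qquad e_z=e_d.
\]
Thus $e_r$ ranges over a unit sphere $\Sp^k$ of dimension $k$. A scalar function is axisymmetric if it depends only on $(r,z)$. All norms refer to Lebesgue measure on $\R^d$, and $H^s_{df}$ is the space of divergence-free fields in $H^s$. The open ball with center $x$ and radius $\ell$ is $B(x,\ell)$. The letter $C$ denotes positive constants that depend only on $d$. A superscript $0$ marks initial values, and we abbreviate
\[
    \xi=\frac{\omega}{r^k}.
\]

\section{Axisymmetric solutions in higher dimensions} \label{EulerSection}

The material in this section is standard. We include it to keep the paper self-contained.

\subsection{The Biot--Savart law}

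For a field of the form \eqref{Ansatz}, the exterior derivative of $u_r\diff r+u_z\diff z$ is $\omega\diff r\wedge\diff z$. In other words, the matrix $W_{ij}=\partial_iu_j-\partial_ju_i$ equals $\omega\,(e_r\otimes e_z-e_z\otimes e_r)$. If $u\in H^s_{df}$ with $s>2+\frac d2$, then $\Delta u_j=\sum_i\partial_iW_{ij}$. The Newtonian kernel has gradient $x/(|\Sp^{d-1}||x|^d)$, and so
\begin{equation} \label{BS}
    u(x)=\frac{1}{|\Sp^{d-1}|}\int_{\R^d}
    \frac{\big((x-y)\cdot e_r(y)\big)e_z-(x_d-y_d)\,e_r(y)}{|x-y|^d}\,\omega(y)\diff y.
\end{equation}
Here $x/|x|^d\in L^1+L^2$ and $W\in L^2\cap L^\infty$. Hence the integral converges absolutely to a continuous function, and the two sides agree because their Fourier transforms do.

\subsection{Local theory and transport}

\begin{theorem}[\cite{BKM,KatoPonce}] \label{LocalThm}
For $s>2+\frac d2$, each $u^0\in H^s_{df}(\R^d)$ generates a unique maximal solution of \eqref{Euler} in the class \eqref{Class}. Its $L^2$ norm is constant in time. If $T_{max}<+\infty$, then $\int_0^{T_{max}}\|W(\cdot,t)\|_{L^\infty}\diff t=+\infty$.
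\end{theorem}

By uniqueness, if $u^0(Qx)=Qu^0(x)$ for an orthogonal matrix $Q$, then $u(\cdot,t)$ has the same symmetry. A field has the form \eqref{Ansatz} exactly when it has this symmetry for every $Q$ fixing $e_z$, since the reflections fixing both $x$ and $e_z$ force $u(x)$ into the span of $x'$ and $e_z$. So the form \eqref{Ansatz} persists, and $T_{max}<+\infty$ forces $\|\omega(\cdot,t)\|_{L^\infty}$ to be unbounded.

A solution is $C^2$ in space and tangent to the half-plane $\{re_1+ze_z:r>0\}$. Taking the planar curl of \eqref{Euler} there gives
\[
    (\partial_t+u\cdot\nabla)\omega=-(\partial_ru_r+\partial_zu_z)\,\omega.
\]
This is \eqref{VortEq}, because $0=\nabla\cdot u=\partial_ru_r+\partial_zu_z+k\frac{u_r}{r}$ and $u\cdot\nabla r=u_r$. The flow map $X_t$ of $u$ is a volume-preserving diffeomorphism that leaves the axis invariant. Off the axis, \eqref{VortEq} therefore yields
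\begin{equation} \label{Transport}
    \xi(X_t(x),t)=\xi^0(x),
    \qquad\text{and hence}\qquad
    \|\xi(\cdot,t)\|_{L^p}=\|\xi^0\|_{L^p}\quad(1\leq p\leq\infty).
\end{equation}

\section{Velocity bounds in higher dimensions} \label{VelocitySection}

In this section $x$ is a fixed point at distance $\rho=|x'|>0$ from the axis. We begin with the geometric fact behind both estimates.

\begin{lemma} \label{BallLemma}
Suppose $h\geq 0$ is axisymmetric. Then for every $\ell>0$,
\[
    \int_{B(x,\ell)}h\leq C\left(\frac{\ell}{\rho+\ell}\right)^k\|h\|_{L^1}.
\]
\end{lemma}

\begin{proof}
For $y\in B(x,\ell)$ off the axis, we have $\rho\,|e_r(x)-e_r(y)|\leq|x'-y'|+\big||y'|-\rho\big|\leq 2\ell$, and trivially $\ell\,|e_r(x)-e_r(y)|\leq 2\ell$. Adding these, we see that $e_r(y)$ lies in the cap
\[
    \Sigma=\left\{\theta\in\Sp^k:|\theta-e_r(x)|\leq\frac{4\ell}{\rho+\ell}\right\}.
\]
By axisymmetry, the integral of $h$ over the wedge $\{y:e_r(y)\in\Sigma\}$ is $\frac{|\Sigma|}{|\Sp^k|}\|h\|_{L^1}$. Since $|\Sigma|\leq C\big(\frac{\ell}{\rho+\ell}\big)^k$, the lemma follows.
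\end{proof}

\begin{lemma} \label{PotentialLemma}
Suppose $g\geq 0$ is axisymmetric and $j\in\{0,1\}$. Then
\begin{equation} \label{Potential}
    \int_{\R^d}\frac{g(y)\diff y}{|x-y|^{d-1}(\rho+|x-y|)^j}
    \leq C\left\|\frac{g}{r^k}\right\|_{L^\infty}^{\frac12}\left\|\frac{g}{r^{2j}}\right\|_{L^1}^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a=\|g/r^k\|_{L^\infty}$ and $b=\|g/r^{2j}\|_{L^1}$, which we may take to be positive and finite, and let $m(\ell)=\int_{B(x,\ell)}g$. On this ball $|y'|\leq\rho+\ell$. Using first the volume of the ball, and then Lemma \ref{BallLemma} with $h=g/r^{2j}$, we get
\[
    m(\ell)\leq Ca\,\ell^d(\rho+\ell)^k,
    \qquad
    m(\ell)\leq Cb\,\ell^k(\rho+\ell)^{2j-k}.
\]
For $\delta>0$ we have $\delta^{1-d}(\rho+\delta)^{-j}\leq C\int_\delta^\infty\ell^{-d}(\rho+\ell)^{-j}\diff\ell$, as the interval $[\delta,2\delta]$ already shows. Take $\delta=|x-y|$ and apply Tonelli's theorem. The left side of \eqref{Potential} is then at most
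\[
    C\int_0^\infty\frac{m(\ell)\diff\ell}{\ell^d(\rho+\ell)^j}
    \leq C\int_0^\infty\min\left(a\,w(\ell),\frac{b}{\ell^2w(\ell)}\right)\diff\ell,
    \qquad w(\ell)=(\rho+\ell)^{k-j}.
\]
Because $w$ is nondecreasing, splitting the last integral at any $L>0$ bounds it by
\[
    a\,Lw(L)+\frac{b}{Lw(L)}.
\]
The product $Lw(L)$ takes every positive value, and the choice $Lw(L)=\sqrt{b/a}$ gives $2\sqrt{ab}$.
\end{proof}

\begin{proposition} \label{VeloProp}
Suppose $u\in H^s_{df}(\R^d)$, $s>2+\frac d2$, has the form \eqref{Ansatz}. Then \eqref{VeloBound} and \eqref{StretchBound} hold.
\end{proposition}

\begin{proof}
By \eqref{BS}, $|u(x)|\leq C\int|\omega(y)||x-y|^{1-d}\diff y$. So \eqref{VeloBound} follows from Lemma \ref{PotentialLemma} with $g=|\omega|$ and $j=0$.

For \eqref{StretchBound}, we may assume $x'=\rho e_1$. Let $\bar y=(-y_1,y_2,\dots,y_d)$. Pairing $y$ with $\bar y$ in the first component of \eqref{BS} gives
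\[
    u_r(x)=\frac{1}{|\Sp^{d-1}|}\int_{y_1>0}\frac{y_1}{|y'|}(y_d-x_d)
    \left(\frac{1}{|x-y|^d}-\frac{1}{|x-\bar y|^d}\right)\omega(y)\diff y.
\]
Put $\delta=|x-y|$. When $y_1>0$, the distance $|x-\bar y|=|\bar x-y|$ lies between $\delta$ and $\delta+2\rho$. Since $1-\tau^d\leq d(1-\tau)$ on $[0,1]$, we obtain
\[
    0\leq\frac{1}{|x-y|^d}-\frac{1}{|x-\bar y|^d}\leq\frac{d}{\delta^d}\cdot\frac{2\rho}{\delta+2\rho}.
\]
As $|y_d-x_d|\leq\delta$, it follows that
\begin{equation} \label{RadialPotential}
    \frac{|u_r(x)|}{\rho}\leq C\int_{\R^d}\frac{|\omega(y)|\diff y}{|x-y|^{d-1}(\rho+|x-y|)}.
\end{equation}
Lemma \ref{PotentialLemma} with $j=1$ now gives \eqref{StretchBound}.
\end{proof}

\begin{remark}
The same argument recovers the sharper estimate of \cite{Miller}, although we will not need it. For $d=4$, write $|\omega|=\int_0^\infty r^2\mathbf 1_{\{|\xi|>\lambda\}}\diff\lambda$ in \eqref{RadialPotential} and apply Lemma \ref{PotentialLemma} to each layer. The result is $\|u_r/r\|_{L^\infty}\leq C\int_0^\infty|\{|\xi|>\lambda\}|^{1/2}\diff\lambda$, and this integral is a constant multiple of $\|\xi\|_{L^{2,1}}$.
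\end{remark}

\section{Regularity in four and higher dimensions} \label{RegularitySection}

We now turn to the two regularity theorems. Throughout this section,
\[
    A=\|\xi^0\|_{L^\infty},\qquad B=\|\xi^0\|_{L^1}.
\]
By \eqref{Transport}, these are also the norms of $\xi(\cdot,t)$ at every later time.

\begin{proof}[Proof of Theorem \ref{FourThm}]
Here $k=2$, so \eqref{StretchBound} reads $\|u_r/r\|_{L^\infty}\leq C\sqrt{AB}$. Integrating \eqref{VortEq} along trajectories gives
\[
    \|\omega(\cdot,t)\|_{L^\infty}\leq\|\omega^0\|_{L^\infty}\exp\big(2C\sqrt{AB}\,t\big),
\]
and so $T_{max}=+\infty$ by Theorem \ref{LocalThm}. This estimate implies \eqref{FourBound}. Indeed, $|\omega^0|\leq R^2|\xi^0|$ on $\CR$, so $\|\omega^0\|_{L^\infty}$ is at most the maximum in \eqref{FourBound}. Likewise $|\xi^0|\leq R^{-2}|\omega^0|$ on $\CR^c$, so $C\sqrt{AB}\leq\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FiveThm}]
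Let $D(t)=\int_0^t\|u_r^+(\cdot,\tau)\|_{L^\infty}\diff\tau$. By time $t$, the distance from a particle to the axis has grown by at most $D(t)$. Hence \eqref{Transport} gives $|\omega(X_t(x),t)|\leq(|x'|+D(t))^k|\xi^0(x)|$, and since $X_t$ preserves volume,
\begin{equation} \label{Growth}
    \|\omega(\cdot,t)\|_{L^p}\leq 2^k\left(\|\omega^0\|_{L^p}+D(t)^k\|\xi^0\|_{L^p}\right),
    \qquad p=1,\infty.
\end{equation}
The case $p=\infty$ and Theorem \ref{LocalThm} show that $D(t)\to+\infty$ as $t\to T_{max}$, which is \eqref{Escape}.

Since $A$ and $B$ are conserved, we may restart the solution at any time, so it is enough to prove \eqref{Rate} at $t=0$. We may assume $\|\omega^0\|_{L^1}<+\infty$, and $\omega^0\not\equiv0$ because the zero solution is global. Define $R>0$ by $\|\omega^0\|_{L^1}=BR^k$. Then \eqref{VeloBound} and the case $p=1$ of \eqref{Growth} give
\[
    D'\leq C\sqrt{AB}\,(R+D)^{\frac k2}.
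\]
As $D$ runs from $0$ to $+\infty$ and $k>2$, we conclude that
\[
    \frac{2}{k-2}R^{-\frac{k-2}{2}}=\int_0^{T_{max}}\frac{D'(t)\diff t}{(R+D(t))^{k/2}}\leq C\sqrt{AB}\,T_{max}.
\]
Solving for $R$ yields
\[
    \|\omega^0\|_{L^1}=BR^k\geq M_d\,A^{-\frac{k}{k-2}}B^{-\frac{2}{k-2}}\,T_{max}^{-\frac{2k}{k-2}},
\]
which is \eqref{Rate} at $t=0$.
\end{proof}

\section{Colliding vortex tubes} \label{TubesSection}

We first prove the moment identity of \cite{MT}, in a form that holds for every solution. Fix $\chi\in C_c^\infty(\R^d)$ with $0\leq\chi\leq1$ and $\chi=1$ near the origin.

\begin{proposition} \label{MomentProp}
Suppose $u$ is a solution and $0\leq t<T_{max}$. Then
\begin{equation} \label{Moment}
    \lim_{n\to\infty}\int_{\R^d}\chi\left(\frac xn\right)rz\,\big(\omega(x,t)-\omega^0(x)\big)\diff x
    =\int_0^t\!\!\int_{\R^d}\big(|u|^2-d\,u_z^2\big)\diff x\diff\tau.
\end{equation}
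\end{proposition}

\begin{proof}
Let $\phi_n(x)=z\chi(x/n)$, and define
\[
    V_n=(\partial_z\phi_n)\,x'-\nabla\cdot(\phi_nx')\,e_z.
\]
This field is smooth and compactly supported, and it is divergence free because $x'$ does not depend on $z$. One integration by parts shows that
\[
    \int u\cdot V_n=\int\phi_n\,\big(x'\cdot\nabla u_z-x'\cdot\partial_zu\big)=\int\phi_n\,r\omega.
\]
When we test \eqref{Euler} against $V_n$, the pressure drops out and we are left with
\[
    \int\phi_n\,r\,\big(\omega(\cdot,t)-\omega^0\big)=\int_0^t\!\!\int u\cdot(\nabla V_n)u\diff x\diff\tau.
\]
Now $V_n(x)=nV_1(x/n)$, and $V_1=x'-(d-1)ze_z$ near the origin. So $\nabla V_n(x)=(\nabla V_1)(x/n)$ is bounded uniformly in $n$ and converges pointwise to $I-d\,e_z\otimes e_z$. Since $|u|^2$ is integrable on $\R^d\times[0,t]$, dominated convergence gives \eqref{Moment}.
\end{proof}

It remains to combine this identity with the sign of the vorticity.

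\begin{proof}[Proof of Theorem \ref{BlowupThm}]
Since $\omega^0$ is odd in $z$, formula \eqref{BS} shows that $u^0_r$ is even and $u_z^0$ is odd. This is symmetry under the reflection $z\mapsto-z$, so it persists in time. Thus $u_z=0$ on $\{z=0\}$, and no trajectory crosses that hyperplane. By \eqref{Transport}, the sign of $\omega$ is also constant along trajectories. Therefore $z\omega\geq0$ at all times.

Consequently, the left side of \eqref{Moment} is at least $-\int rz\,\omega^0\diff x$, and so
\[
    \int_0^t\!\!\int_{\R^d}\big(d\,u_z^2-|u|^2\big)\diff x\diff\tau\leq\int_{\R^d}rz\,\omega^0\diff x.
\]
Both integrands are axisymmetric and even in $z$. Dividing by $2|\Sp^k|$, and using conservation of energy and the hypothesis on $K_z$, we obtain
\[
    \epsilon K_0\,t\leq\int_0^t\big(d\,K_z(\tau)-K_0\big)\diff\tau
    \leq\int_0^\infty\!\!\int_0^\infty r^{d-1}z\,\omega^0(r,z)\diff r\diff z.
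\]
Here $K_0>0$ because $\omega^0\not\equiv0$. Letting $t\to T_{max}$ proves \eqref{Lifespan}.
\end{proof}

\end{document}
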